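\documentclass{ws-ijmpb}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Fi}{\mathcal{F}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{EXACT MEAN AND FLUCTUATIONS OF THE AVERAGE PATH LENGTH IN NETWORKS GROWN BY ATTACHING TO EDGES AND CLIQUES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We determine the average path length $L(N)$ of the small-world network grown by attaching to unused edges, and of its extension to cliques of any size $q$, which covers the random Apollonian networks. For the edge model the mean is found in closed form, and equals $\frac43(\ln N+\gamma-2)+o(1)$. For every $q$ we prove that $L(N)-c\ln N$, with an explicit $c$, converges almost surely to a random limit $\Lambda$ satisfying $\ln\Pb(\Lambda>x)\sim-2qx\ln x$. The Wiener index therefore has a non-Gaussian limit law, as conjectured by P.~Zhang. We also find a transition in the next term: it is Gaussian and of order $\sqrt{\ln N/N}$ for $q\le5$, but log-periodic and of larger order for $q\ge6$.
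\end{abstract}

\keywords{Small-world networks; Random Apollonian networks; Average path length; Wiener index.}

\section{Introduction}

Technological, social and biological networks often combine strong local clustering with short paths.\cite{WaSt98} The second feature is measured by the average path length (APL) $L(N)=2\sigma(N)/[N(N-1)]$. Here $N$ is the number of vertices, and the total distance or Wiener index $\sigma(N)$ is the sum of the distances over all unordered pairs of vertices.

How large is the APL of a randomly growing network, and how much does it vary between realizations? Zhang and Rong\cite{ZhRo05} considered the plane network in which each new vertex is joined to both ends of a random unused edge. It is also the simplest case of a model of Ozik, Hunt and Ott.\cite{OzHuOt04} By an approximate argument they concluded that the APL grows at most as $\ln N$. Replacing edges by cliques of $q\ge3$ vertices gives the random Apollonian networks.\cite{ZhYaWa05,ZhRoCo06} For $q=3$, Albenque and Marckert\cite{AlMa08} proved that a typical distance is asymptotic to $\frac6{11}\ln N$. Kolossv\'ary, Komj\'athy and V\'ag\'o\cite{KoKoVa16} obtained, for all $q\ge3$, a central limit theorem for the distance between one random pair, with fluctuations of order $\sqrt{\ln N}$. The leading order of the diameter is known as well.\cite{KoKoVa16,Eb14,CoFrUe14} These theorems do not resolve the APL at order one, which is where realizations differ. Exact results on the total distance exist for deterministic relatives of these networks\cite{Zh08,ZhCo11} and for the uniform ensemble of Apollonian structures.\cite{BoDaSo08} For the growing networks, P.~Zhang\cite{Zh19} stated the Wiener index as an open problem, and conjectured from simulations that its limit law is not Gaussian.

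Much more is known for random trees, where the Wiener index is a sum over edges of products of subtree sizes. Its limit law was found by Neininger\cite{Ne02} and Munsonius,\cite{Mu11} and tail bounds were given in Refs.~\citen{AlNe07} and \citen{Mu12}. For the total depth of a tree, R\'egnier\cite{Re89} found a martingale, and Neininger\cite{Ne15} and Sulzbach\cite{Su17} proved that its distance to the limit is asymptotically Gaussian. Transitions from Gaussian to periodic behavior are familiar from $m$-ary search trees and P\'olya urns,\cite{ChHw01,ChPo04,Ja04} and Gaussian remainders after subtraction of periodic terms occur in cyclic urns.\cite{MuNe18} We borrow the martingale and eigenfunction methods of these works. They do not apply directly, because distances in our networks do not add along the underlying tree.

In this paper we remove that obstacle by an exact decomposition of $\sigma(N)$, valid in every realization. Put
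\begin{equation}
r=q-1,\qquad H=\sum_{j=1}^q\frac1j,\qquad H^{(2)}=\sum_{j=1}^q\frac1{j^2},\qquad c=\frac2{rH}.
\end{equation}
The slope $c$ is that of the typical distance in Ref.~\citen{KoKoVa16} and is not new. We prove the following four results.

(i) The mean of $\sigma(N)$ in the Zhang--Rong network ($q=2$) is given by a closed formula, Eq.~(\ref{exact}). For every $q\ge2$ the constant term of the mean APL is given by Eq.~(\ref{lambda}).

(ii) For every $q\ge2$, $L(N)-c\ln N$ converges to a random variable $\Lambda$, almost surely and in every $L^p$, $p<\infty$.

(iii) For $q\le5$, $\sqrt{N/\ln N}\,(L(N)-c\ln N-\Lambda)$ converges in law to a centered Gaussian variable of variance $4H^{(2)}/(rH^3)$. For $q\ge6$ the same holds after finitely many explicit powers of $N$ with random coefficients are subtracted. The largest of these terms is log-periodic, and its amplitude is almost surely nonzero.

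(iv) As $x\to\infty$, $\ln\Pb(\Lambda>x)\sim-2qx\ln x$. Together with (ii), this proves the conjecture of Ref.~\citen{Zh19}.

\section{The Growing Network Model and Its Properties}

Fix $q\ge2$. We call a clique of $q$ vertices a \emph{face} and a clique of $q+1$ vertices a \emph{cell}. The network starts from one face $A_0$, which has two sides, and $m_0\in\{1,2\}$ of these sides are active. At each step an active face is chosen uniformly and a new vertex is joined to its $q$ vertices. The chosen face becomes \emph{used}, and the other $q$ faces of the new cell become active. After $n$ steps there are $N=q+n$ vertices and $m_n=m_0+rn$ active faces. The choice $q=2$, $m_0=2$ is the network of Ref.~\citen{ZhRo05}, whose initial triangle appears at $n=1$. The choice $q\ge3$, $m_0=1$ is the random Apollonian network.

We write $\Fi_n$ for the history up to step $n$, and $\|\cdot\|_p$ for the $L^p$ norm. The letters $C$ and $\varepsilon$ denote positive constants which may change from line to line. Besides Azuma's inequality and L\'evy's zero-one law, we use two standard facts on martingale differences $X_j$.\cite{HaHe80} The first is a consequence of Burkholder's inequality:
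\begin{equation}\label{burk}
\Big\|\sum_jX_j\Big\|_p^2\le C_p\sum_j\|X_j\|_p^2\qquad(p\ge2).
\end{equation}
The second concerns a triangular array of real martingale differences. If the row sums of the conditional variances tend in probability to a constant $v$, and the row sums of the fourth moments tend to zero, then the row sums converge in law to $\mathcal N(0,v)$.

\subsection{Distance between faces}

The neighbors of a new vertex are pairwise adjacent, so growth never changes the distance between old vertices. We may therefore measure all distances in the infinite network obtained by attaching a cell to both sides of every face. Its cells are the nodes of a $(q+1)$-regular tree, and each face separates its two sides.

From now on a face $A$ is oriented: it has a front and a rear side, and $\bar A$ is the same face with the sides exchanged. Active faces point away from the network. The vertex of the front cell which is not in $A$ is the \emph{apex} of $A$. Label the vertices of $A$ by $1,\dots,q$. The \emph{child} $Ai$ is obtained by replacing vertex $i$ with the apex, which inherits the label, and it points away from the front cell of $A$. Descendants are written $Aw$, where $w$ is a word, possibly empty. For functions of a face define
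\begin{equation}
QF(A)=\sum_{i=1}^q\big[F(Ai)-F(A)\big].
\end{equation}

Let $X$ be a nonempty vertex set \emph{behind} $A$, that is, contained in the cells of the rear side. Let $d(X,A)$ be the distance between the two sets. Let $S$ be the set of labels of the vertices of $A$ which attain it, and put $s=s(A;X)=|S|$. The other vertices of $A$, and the apex, are at distance $d(X,A)+1$ from $X$. Hence the passage from $A$ to $Ai$ acts as
\begin{equation}\label{rule}
(d,S)\mapsto(d,S\setminus\{i\})\ \ \mbox{if }S\ne\{i\},\qquad
(d,\{i\})\mapsto(d+1,\{1,\dots,q\}).
\end{equation}
This is the coupon-collector description of distances, known from Refs.~\citen{AlMa08} and \citen{KoKoVa16}.

Let $I_j$ be the indicator of $s=j$, and write $d=d(X,\cdot)$. Equation~(\ref{rule}) gives $Qd=I_1$, and $(Q+j)I_j=(j+1)I_{j+1}$ for $j<q$. Therefore
\begin{equation}\label{ind}
\frac{Q(Q+1)\cdots(Q+j-1)}{j!}\,d=I_j\qquad(1\le j\le q).
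\end{equation}
Summing over $j$ we obtain
\begin{equation}\label{chi}
\chi(Q)\,d=1,\qquad\mbox{where}\quad\chi(z)=\frac{(z+1)(z+2)\cdots(z+q)}{q!}-1 .
\end{equation}
Note that $\chi(z)=Hz+\frac12(H^2-H^{(2)})z^2+\cdots$.

\subsection{Characteristic roots}\label{roots}

The arguments of this subsection resemble those used for $m$-ary search trees. Put $P(z)=\prod_{j=1}^q(z+j)$. If $\re z\ge0$ and $z\ne0$, then $|P(z)|>q!$. For real $x\in(-q-1,0)$ we have $|P(x)|<q!$. This is clear on the two outer unit intervals, and on $[-i-1,-i]$ with $1\le i<q$ it follows from $|P(x)|\le i!(q-i)!$. In particular $-r$ and $-r/2$ are not roots of $\chi$.

For each such $x$ there is thus a unique $y(x)>0$ with $|P(x+iy(x))|=q!$. It is continuous and tends to zero at both ends of the interval. The function
\[
a(x)=\sum_{j=1}^q\arg(x+j+iy(x))
\]
tends to $0$ as $x\to0$ and to $q\pi$ as $x\to-q-1$. So it takes every value $2\pi k$ with $0<2k<q$, and each time we get a pair of conjugate roots of $\chi$. Together with the root $0$, and the root $-q-1$ for even $q$, this already makes $q$ roots. Hence all roots are simple, each value $2\pi k$ is taken exactly once, and different conjugate pairs have different real parts.

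Now take $x=-r/2$ and $y=y(x)$. The terms $j$ and $r-j$ of $a(x)$ add up to $\pi$ for $1\le j\le q-2$. The last two factors of $P$ have the product $(q^2-1)/4-y^2+iqy$. Thus
\[
a(-r/2)=\frac{(q-2)\pi}2+b,\qquad b=\arg\Big(\frac{q^2-1}4-y^2+iqy\Big)\in(0,\pi).
\]
For odd $q\ge5$ we even have $b<\pi/2$. Otherwise $y^2\ge(q^2-1)/4$, and then $|P|>qy^{q-1}\ge q\prod_{j=1}^{r/2}j(q-j)=q!$, a contradiction. It follows for every $q\ge2$ that $a(-r/2)/2\pi$ is not an integer, and that its integer part is $\lfloor(q-2)/4\rfloor$.

We conclude that every nonzero root has negative real part, and that no root has real part $-r/2$. The nonzero roots with real part above $-r/2$ form exactly $\lfloor(q-2)/4\rfloor$ conjugate pairs. Such roots exist if and only if $q\ge6$.

\subsection{Total distance}

Throughout, $\theta$ and $\phi$ denote roots of $\chi$. Define the polynomials
\begin{equation}
\pi_\theta(z)=\frac{z\chi(z)}{\theta\chi'(\theta)(z-\theta)}\quad(\theta\ne0),\qquad
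\pi_0=1-\sum_{\theta\ne0}\pi_\theta .
\end{equation}
For $\theta\neq0$, $\pi_\theta$ has a double zero at $0$, equals $1$ at $\theta$, and vanishes at the other roots. Therefore $\pi_\theta\pi_\phi\equiv\delta_{\theta\phi}\pi_\theta$ modulo $z\chi(z)$ for all $\theta,\phi$. Also $z\pi_0(z)/\chi(z)$ is a polynomial with value $1/H$ at $0$. Since $Q$ annihilates constants, Eq.~(\ref{chi}) gives
\begin{equation}\label{eig1}
Q\pi_\theta(Q)d=\theta\,\pi_\theta(Q)d+\delta_{\theta0}/H .
\end{equation}

For $\theta\ne0$, $\pi_\theta(Q)d$ is a function $e_\theta(s)$ of $s$ alone, because $Qd=I_1$ and $Q$ preserves functions of $s$. By Eq.~(\ref{ind}), at a face with $(d,s)=(0,q)$ the value of $p(Q)d$ is $q!$ times the coefficient of $z^q$ in $p$, for any polynomial $p$ of degree at most $q$. Call this value $f_\theta$ when $p=\pi_\theta$. Then
\begin{equation}\label{f}
f_\theta=e_\theta(q)=\frac1{\theta\chi'(\theta)}\quad(\theta\ne0),\qquad
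f_0=-\sum_{\theta\ne0}f_\theta=\frac{H^{(2)}}{2H^2}-\frac12 .
\end{equation}
The last equality holds because the residues of $1/(z\chi(z))$ sum to zero. Equation~(\ref{eig1}) at $s=1$ reads $e_\theta(q)=(1+\theta)e_\theta(1)$, so $e_\theta(1)\ne e_\theta(q)$.

Next consider pairs $(A,B)$ of faces whose front sides share no cell. Any two distinct active faces form such a pair, and so does $(A,\bar A)$. Let $D(A,B)$ be their distance, and let $Q_1$ and $Q_2$ denote $Q$ acting on the first and second argument. These operators commute. Put
\begin{equation}
F_{\theta\phi}=\pi_\theta(Q_1)\pi_\phi(Q_2)D,\qquad\mbox{so that}\quad D=\sum_{\theta,\phi}F_{\theta\phi}.
\end{equation}
We have $F_{\theta\phi}(A,B)=F_{\phi\theta}(B,A)$. Writing $\delta_*=\delta_{\theta0}\delta_{\phi0}$, Eq.~(\ref{eig1}) gives
\begin{equation}\label{eig2}
Q_1F_{\theta\phi}=\theta F_{\theta\phi}+\delta_*/H,\qquad Q_2F_{\theta\phi}=\phi F_{\theta\phi}+\delta_*/H .
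\end{equation}
All $F_{\theta\phi}$ other than $F_{00}$ are bounded, since the $e_\theta$ are. Hence $D-F_{00}$ is bounded too.

Two special values are needed. The chain of cells from $\bar Aw'$ to $Aw$ is isomorphic to the chain from $\bar A$ to $Aw''w$, where $w''$ is $w'$ reversed. So $(Q_1+q)^j(Q_2+q)^kD(A,\bar A)$ depends only on $j+k$, and at $(A,\bar A)$ we may replace $Q_2$ by $Q_1$ in any polynomial applied to $D$. This gives $F_{\theta\phi}(A,\bar A)=\delta_{\theta\phi}f_\theta$. Moreover, any two outward faces of one cell form a pair isomorphic to $(A1,\bar A)$. By Eq.~(\ref{eig2}), the common value $F^{\rm cell}_{\theta\phi}$ on such pairs satisfies
\begin{equation}\label{sib}
qF^{\rm cell}_{\theta\phi}=(Q_1+q)F_{\theta\phi}(A,\bar A)=\delta_{\theta\phi}(q+\theta)f_\theta+\delta_*/H .
\end{equation}

Now introduce the symmetric kernel
\begin{equation}
K=\sum_{\theta,\phi}\frac{F_{\theta\phi}}{(r+\theta)(r+\phi)}+\frac{2-c}{r^2}.
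\end{equation}
By Eq.~(\ref{eig2}), $(Q_1+r)(Q_2+r)K=D+2$, which is the distance between the apexes of the two faces. For a finite network $G$, let $\Phi(G)$ be the sum of $K$ over ordered pairs of distinct outer faces, minus $2\sigma(G)$. The outer faces are the active ones, together with $\bar A_0$ when $m_0=1$. Write $G+A$ for $G$ with a cell attached at $A$. For distinct outer faces $A$ and $B$,
\begin{eqnarray*}
&&\Phi(G+A+B)-\Phi(G+A)-\Phi(G+B)+\Phi(G)\\
&&\qquad=2(Q_1+r)(Q_2+r)K(A,B)-2\big(D(A,B)+2\big)=0 .
\end{eqnarray*}
So the increment $\Phi(G+A)-\Phi(G)$ is not affected by attachments at faces other than $A$. But $G$ can be built from the bare face $A$ by such attachments. The increment is therefore a constant, and in every realization
\begin{equation}\label{identity}
2\sigma(N)=\sum_{A\ne B\ {\rm outer}}K(A,B)-\Phi_0-n(\Phi_1-\Phi_0).
\end{equation}
Here $\Phi_0=2K(A,\bar A)-qr$ and $\Phi_1=q(q+1)(K^{\rm cell}-1)$ are the values of $\Phi$ for a single face and a single cell.

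\subsection{Expected average path length}

Let $W_{\theta\phi}(n)$ be the sum of $F_{\theta\phi}$ over ordered pairs of distinct active faces after $n$ steps. Then $W_{\theta\phi}(0)=m_0(m_0-1)\delta_{\theta\phi}f_\theta$. If $A$ is chosen at step $n+1$, Eq.~(\ref{eig2}) shows that $W_{\theta\phi}$ increases by $T_{\theta\phi}(A)+2(m_n-1)\delta_*/H+qrF^{\rm cell}_{\theta\phi}$, where
\begin{equation}\label{T}
T_{\theta\phi}(A)=\sum_{B\ne A}\big[(r+\theta)F_{\theta\phi}(A,B)+(r+\phi)F_{\theta\phi}(B,A)\big].
\end{equation}
Let $\xi_{\theta\phi}(n+1)$ be $T_{\theta\phi}(A)$ minus its average over the active faces. This is a martingale difference, and
\begin{eqnarray}
W_{\theta\phi}(n+1)&=&\Big(1+\frac{2r+\theta+\phi}{m_n}\Big)W_{\theta\phi}(n)\nonumber\\
&&+\,\frac{2(m_n-1)\delta_*}H+qrF^{\rm cell}_{\theta\phi}+\xi_{\theta\phi}(n+1).\label{master}
\end{eqnarray}
Taking expectations gives $\Ex W_{\theta\phi}=0$ for $\theta\ne\phi$. For $\theta\ne0$, with $b_\theta=r(q+\theta)f_\theta/(r+2\theta)$, it gives
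\begin{equation}\label{meantheta}
\Ex W_{\theta\theta}(n)=-b_\theta m_n+m_0\big[(m_0-1)f_\theta+b_\theta\big]\prod_{j=0}^{n-1}\Big(1+\frac{2r+2\theta}{m_j}\Big).
\end{equation}
For $\theta=\phi=0$ the factor in Eq.~(\ref{master}) is $m_{n+2}/m_n$. So $u_n=\Ex W_{00}(n)/(m_nm_{n+1})$ is found by direct summation:
\begin{equation}\label{u}
u_n=\frac{(m_0-1)f_0}{m_1}+\frac2H\sum_{j=1}^n\frac1{m_j}+\Big(qf_0-\frac{3r+2}{rH}\Big)\Big(\frac1{m_1}-\frac1{m_{n+1}}\Big).
\end{equation}
Consequently $u_n+2-c=c\ln n+\lambda+O(1/n)$, where, with $\psi$ the digamma function,
\begin{equation}\label{lambda}
\lambda=\frac32+\frac{H^{(2)}}{2H^2}-c\Big[1+\psi\Big(\frac{m_1}r\Big)+\frac{3r+2}{2m_1}\Big].
\end{equation}
We shall see in the next subsection that $\Ex L(N)=c\ln N+\lambda+o(1)$. For the planar random Apollonian network this is $\frac6{11}(\ln4N+\gamma)-\frac{80}{121}+o(1)$, where $\gamma$ is Euler's constant.

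When $m_0=2$ all outer faces are active, and Eqs.~(\ref{identity}), (\ref{meantheta}) and (\ref{u}) give $\Ex\sigma(N)$ exactly for every $q$. Let us evaluate them for $q=2$, where $m_n=N$. The roots are $0$ and $-3$, and $f_0=-\frac29$, $f_{-3}=\frac29$. We find $K(A,\bar A)=\frac12$ and $K^{\rm cell}=\frac34$, so that $\Phi=-N/2$. Hence
\[
2\,\Ex\sigma(N)=\Ex W_{00}+\tfrac14\Ex W_{-3,-3}+\tfrac23N(N-1)+\tfrac12N .
\]
With $H_N=\sum_{j\le N}1/j$, Eq.~(\ref{u}) gives $\Ex W_{00}=N(N+1)(\frac43H_N-\frac{10}3)+\frac{34}9N$. For $N\ge5$ the product in Eq.~(\ref{meantheta}) vanishes, and $\Ex W_{-3,-3}=-\frac2{45}N$. We arrive at
\begin{equation}\label{exact}
\Ex\sigma(N)=\frac23N(N+1)H_N-\frac43N^2+\frac2{15}N\qquad(N\ge5).
\end{equation}
For $N=5$ and $N=6$ this equals $13$ and $107/5$, as a direct count of the triangulated pentagons and hexagons confirms. It follows that $\Ex L(N)=\frac43(\ln N+\gamma-2)+O(\ln N/N)$. The APL of this network is thus exactly of logarithmic order, and not slower as suggested in Ref.~\citen{ZhRo05}.

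\subsection{Average path length of a single network}\label{single}

We repeatedly use the elementary bound
\begin{equation}\label{prod}
\prod_{i=j}^{n-1}\Big|1+\frac z{m_i}\Big|\le C(n/j)^{\re z/r}\qquad(1\le j\le n).
\end{equation}
If $\re z>0$, the product $\prod_{i<n}(1+z/m_i)$ is a nonzero constant times $n^{z/r}(1+O(1/n))$.

Let $|A|$ be the generation of $A$, counted from the initial faces, and let $\Delta_n$ be one plus the largest generation of an active face. All distances after $n$ steps are $O(\Delta_n)$. For $t>1$, one step multiplies the conditional mean of $\sum_At^{|A|}$ by $1+(qt-1)/m_n$. Since $(qe-1)/r<5$, the choice $t=e$ gives
\begin{equation}\label{height}
\Pb(\Delta_n\ge y)\le Cn^5e^{-y},\qquad\|\Delta_n\|_p=O(\ln n).
\end{equation}

By Eq.~(\ref{master}), $M_n=W_{00}(n)/(m_nm_{n+1})-u_n$ is a martingale with $M_0=0$, and
\begin{equation}\label{incr}
M_{n+1}-M_n=\frac{\xi_{00}(n+1)}{m_{n+1}m_{n+2}},\qquad|M_{n+1}-M_n|\le\frac{C\Delta_n}n\quad(n\ge1).
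\end{equation}
By Eqs.~(\ref{burk}) and (\ref{height}) it converges to a limit $M_\infty$, with $\|M_\infty-M_n\|_p=O(n^{-1/2}\ln n)$. Define $\Lambda=\lambda+M_\infty$. In Eq.~(\ref{identity}) the inactive outer face, if present, contributes $O(n\Delta_n)$. Dividing by $N(N-1)$ we get
\begin{equation}\label{Ldec}
L(N)=c\ln N+\lambda+M_n+\sum_{(\theta,\phi)\ne(0,0)}\frac{W_{\theta\phi}(n)}{(r+\theta)(r+\phi)n^2}+O\Big(\frac{\Delta_n+\ln n}n\Big).
\end{equation}

Fix $(\theta,\phi)\ne(0,0)$ and put $\rho=(\theta+\phi)/r$, so that $\re\rho<0$. Here $|\xi_{\theta\phi}(j)|\le Cj$, and the centered sum $Y=W_{\theta\phi}-\Ex W_{\theta\phi}$ equals
\begin{equation}\label{Y}
Y(n)=\sum_{j=1}^n\xi_{\theta\phi}(j)\prod_{i=j}^{n-1}\Big(1+\frac{r(2+\rho)}{m_i}\Big).
\end{equation}
Equations~(\ref{burk}) and (\ref{prod}) give $\|Y(n)\|_p=O(n^{3/2})$ if $\re\rho<-\frac12$, and $\|Y(n)\|_p=O(n^{3/2}\sqrt{\ln n})$ if $\re\rho=-\frac12$. In both cases $\Ex W_{\theta\phi}(n)=O(n^{3/2})$ by Eq.~(\ref{meantheta}).

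If $\re\rho>-\frac12$, put $\Gamma_n=\prod_{i<n}(1+r(2+\rho)/m_i)$. Then $Y(n)/\Gamma_n$ is a martingale whose $j$th increment is $O(j^{-1-\re\rho})$. It converges, and its $L^p$ distance from the limit is $O(n^{-1/2-\re\rho})$. Adding the mean, we obtain a random variable $Z_{\theta\phi}$, with all moments finite, such that
\[
\Big\|\frac{W_{\theta\phi}(n)}{(r+\theta)(r+\phi)n^2}-Z_{\theta\phi}N^\rho\Big\|_p=O(n^{-1/2}).
\]
Let $\mathcal P$ be the set of pairs $(\theta,\phi)\ne(0,0)$ with $\re(\theta+\phi)>-r/2$. We have proved
\begin{equation}\label{expansion}
L(N)=c\ln N+\Lambda+\sum_{(\theta,\phi)\in\mathcal P}Z_{\theta\phi}N^{(\theta+\phi)/r}+R_N,\qquad
\|R_N\|_p=O\Big(\frac{\ln N}{\sqrt N}\Big)
\end{equation}
for every $p$. By Markov's inequality and the Borel--Cantelli lemma, $R_N=O(N^{-1/2+\delta})$ almost surely for every $\delta>0$. In particular $L(N)-c\ln N\to\Lambda$ almost surely and in every $L^p$, and $\Ex\Lambda=\lambda$. This completes (i) and (ii).

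\subsection{Gaussian fluctuations}

To find the law of $R_N$ we first show that the functions $e_\theta$ average out. For a face $A$ active at time $n$, let $\eta_n(A)$ be the maximum of $|\sum_{B\ne A}e_\theta(s(B;X))|$. The sum is over active faces, and the maximum is over all $\theta\ne0$ and all $X$ equal to $A_0$ or to a descendant of $A$. We claim that
\begin{equation}\label{eta}
\Ex\sum_A\eta_n(A)=o(n^2).
\end{equation}

Take $k=\lceil\sqrt n\rceil$ and condition on $\Fi_k$. For a face $E$ active at time $k$ and a nonempty $S\subseteq E$, let $U_{E,S,\theta}(j)$ be the sum of $e_\theta(s(B;S))$ over the descendants $B$ of $E$ active at time $j$. One step multiplies its conditional mean by $1+(r+\theta)/m_j$. It changes by a bounded amount, and only when a descendant of $E$ is chosen. By symmetry this has probability $1/m_k$. Choose $\kappa\in(\frac12,1)$ with $\kappa\ge1+\re\theta/r$ for all $\theta\ne0$. As in Eq.~(\ref{Y}),
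\[
\Ex|U_{E,S,\theta}(n)|^2\le C(n/k)^{2\kappa}+\frac Ck\sum_{j\ge k}(n/j)^{2\kappa}\le C(n/k)^{2\kappa}.
\]
The same argument gives $\Ex\mu_E^2\le C(n/k)^2$ for the number $\mu_E$ of descendants of $E$ active at time $n$. If $E$ is not an ancestor of $A$, then $X$ is behind $E$. By Eq.~(\ref{rule}) the descendants of $E$ then contribute one of the $U_{E,S,\theta}(n)$ to the sum defining $\eta_n(A)$. The descendants of the one remaining $E$ contribute at most $C\mu_E$. So the left side of Eq.~(\ref{eta}) is at most $Cnk(n/k)^\kappa+Ck(n/k)^2=o(n^2)$, as claimed.

This disposes of the pairs with $\re\rho=-\frac12$. By Sec.~\ref{roots}, both roots of such a pair are nonzero. Then $F_{\theta\phi}(A,B)$ is a fixed linear combination of the values $e_\phi(s(B;X))$ at finitely many descendants $X$ of $A$, and similarly for $F_{\theta\phi}(B,A)=F_{\phi\theta}(A,B)$. Hence $|T_{\theta\phi}(A)|\le C\eta_n(A)\le Cn$, and Eq.~(\ref{eta}) gives $\Ex|\xi_{\theta\phi}(n)|^2=o(n^2)$. By Eq.~(\ref{Y}), $\Ex|Y(n)|^2=o(n^3\ln n)$. Therefore
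\begin{equation}\label{RM}
\|R_N+(M_\infty-M_n)\|_2=o\big(\sqrt{\ln n/n}\big).
\end{equation}

It remains to compute the conditional variances of $M_n$. Put $h=\pi_0(Q)d(A_0,\cdot)=d(A_0,\cdot)-\sum_{\theta\ne0}e_\theta(s)$, and let $V_n$ be the variance of $h$ over the active faces. By Eq.~(\ref{rule}), $h$ changes on exactly $s$ children of a face, and by the same amount on each. Since $Qh=1/H$, this amount is $1/(sH)$. So the squared changes sum to $g(s)=1/(sH^2)$.

On functions of $s$, the operator $Q$ generates a cyclic Markov chain with stationary law $1/(sH)$. The stationary mean of $g$ is $g_*=H^{(2)}/H^3$. The eigenfunctions $e_\theta$ have stationary mean zero, and together with the constant they form a basis. Thus $g-g_*$ is a combination of the $e_\theta$. By Eq.~(\ref{eta}), the average $\bar g_n$ of $g$ over the active faces tends to $g_*$ in $L^1$.

Now $\Xi_n=m_n^2V_n$ is the sum of $(h(A)-h(B))^2$ over unordered pairs of active faces. When $A$ is chosen, it increases by
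\[
\sum_{B\ne A}\Big[r\big(h(A)-h(B)\big)^2+\frac2H\big(h(A)-h(B)\big)+g(s(A;A_0))\Big]+O(1).
\]
The middle term averages to zero over $A$, so
\[
\Ex[\Xi_{n+1}|\Fi_n]=\frac{m_{n+2}}{m_n}\,\Xi_n+(m_n-1)\bar g_n+O(1).
\]
Hence $\Xi_n/(m_nm_{n+1})$ is the sum of $\sum_{1\le j<n}\bar g_j/(rj)$, a bounded term, and a martingale with increments $O(\Delta_j^2/j)$. This martingale is bounded in $L^2$ by Eq.~(\ref{height}). We conclude that $V_n/\ln n\to g_*/r$ in $L^1$.

For distinct active faces, let $|A\wedge B|$ be the generation of their last common ancestor, or $0$ if there is none. Every path from $A$ to $B$ meets the front cell of that ancestor, or meets $A_0$ in the second case. Therefore
\[
|F_{00}(A,B)-h(A)-h(B)|\le C(1+|A\wedge B|).
\]
The sum $J_n=\sum_{A\ne B}(5/4)^{|A\wedge B|}$ satisfies
\[
\Ex J_{n+1}=\frac{m_{n+2}}{m_n}\Ex J_n+\frac{qr}{m_n}\Ex\sum_A(5/4)^{|A|}=\frac{m_{n+2}}{m_n}\Ex J_n+O(n^{1/2}),
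\]
so $\Ex J_n=O(n^2)$. It follows from Eq.~(\ref{T}) that
\[
\frac{T_{00}(A)}{2rm_n}=\Big(1-\frac2{m_n}\Big)h(A)+\frac1{m_n}\sum_Bh(B)+\zeta_n(A),
\]
where $\Ex\zeta_n(A)^2=O(1)$ for a uniformly chosen active $A$. The second term does not depend on $A$. With Eq.~(\ref{incr}) this gives
\[
\frac{n^2}{\ln n}\,\Ex\big[(M_{n+1}-M_n)^2|\Fi_n\big]\longrightarrow\frac{4g_*}r\quad\mbox{in }L^1 .
\]

Consider the array $\sqrt{n/\ln n}\,(M_{j+1}-M_j)$, $n\le j<n^2$. Its conditional variances sum to $4g_*/r+o(1)$ in $L^1$. Its fourth moments sum to $O(\ln^2n/n)$ by Eqs.~(\ref{height}) and (\ref{incr}). The terms with $j\ge n^2$ are negligible in $L^2$. The martingale central limit theorem and Eq.~(\ref{RM}) now yield, for every $q\ge2$,
\begin{equation}\label{clt}
\sqrt{\frac N{\ln N}}\;R_N\longrightarrow\mathcal N\Big(0,\frac{4H^{(2)}}{rH^3}\Big)\quad\mbox{in law}.
\end{equation}
For $q\le5$ the set $\mathcal P$ is empty, so $R_N$ is simply $L(N)-c\ln N-\Lambda$. The variance is $40/27$ for $q=2$ and $588/1331$ for $q=3$.

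\subsection{Log-periodic oscillations}

Let $q\ge6$, and let $\theta$ be the nonzero root with largest real part and positive imaginary part. Write $\theta/r=-\alpha+i\beta$. By Sec.~\ref{roots}, $0<\alpha<\frac12$ and $\beta>0$. The leading terms of the sum in Eq.~(\ref{expansion}) come from $(\theta,0)$, $(0,\theta)$ and their conjugates. They add up to $4\re(Z_{\theta0}N^{\theta/r})$. We show that $Z_{\theta0}\ne0$ almost surely. Since $\Ex W_{\theta0}=0$, this variable is a nonzero multiple of the limit $\hat Z_\infty$ of the martingale $\hat Z_n=W_{\theta0}(n)/\Gamma_n$.

Let $w$ be the word $1,2,\dots,r,1,2,\dots,r$. Under Eq.~(\ref{rule}) it maps every $S$ to $\{q\}$. Indeed, after the first half the set contains $q$, and the second half removes all other labels. Call a face $E$ \emph{good} at time $j$ if its used descendants are exactly the $2r+1$ faces on the line from $E$ to $Ew$. Then $A=Ewq$ and $A'=Ew1$ are active.

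For $X$ behind $E$ and a descendant $E'$ of $Ew$, the difference $d(X,E')-d(X,Ew)$ does not depend on $X$. Hence, for every active $B$ which is not a descendant of $E$,
\[
F_{\theta0}(A,B)=e_\theta(q),\qquad F_{\theta0}(A',B)=e_\theta(1),\qquad F_{\theta0}(B,A)=F_{\theta0}(B,A').
\]
Only boundedly many active faces descend from $E$, so
\[
T_{\theta0}(A)-T_{\theta0}(A')=m_j(r+\theta)\big(e_\theta(q)-e_\theta(1)\big)+O(1).
\]
The coefficient of $m_j$ is nonzero, and different good faces give disjoint pairs $\{A,A'\}$. Thus, for large $j$, $\Ex[|\xi_{\theta0}(j+1)|^2|\Fi_j]$ is at least $\varepsilon j$ times the number of good faces.

Given $\Fi_n$, with $n$ large, each active face is good at a given time $j\in[2n,3n]$ with probability at least
\[
{n\choose2r+1}m_{3n}^{-2r-1}(1-C/n)^{2n}\ge\varepsilon .
\]
This is seen by prescribing the $2r+1$ steps at which the line is used. Put $v_n=n^{3/2}/|\Gamma_n|$. Summing over these $j$ gives the first of the bounds
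\[
\Ex\big[|\hat Z_\infty-\hat Z_n|^2|\Fi_n\big]\ge\varepsilon v_n^2,\qquad
\Ex\big[|\hat Z_\infty-\hat Z_n|^4|\Fi_n\big]\le Cv_n^4,
\]
and the second follows from Eq.~(\ref{burk}). Apply the Cauchy--Schwarz inequality to the squared difference of two conditionally independent copies of $\hat Z_\infty$. It shows that they differ with probability bounded away from zero. Hence $\Pb(\hat Z_\infty=0|\Fi_n)\le1-\varepsilon$ for all large $n$, and L\'evy's zero-one law gives $\Pb(\hat Z_\infty=0)=0$.

Thus for every $q\ge6$, almost surely,
\begin{equation}\label{osc}
L(N)=c\ln N+\Lambda+\mathcal A\,N^{-\alpha}\cos(\beta\ln N+\varphi)+o(N^{-\alpha}),
\end{equation}
with a random phase $\varphi$ and a random amplitude $\mathcal A>0$. This completes (iii). For $q=6$ one has $\theta=-\frac72+(-\frac74+i\sqrt{56})^{1/2}$, so $\alpha\approx0.355$ and $\beta\approx0.434$. Since $\Ex Z_{\theta0}=0$, this oscillation is absent from the ensemble average.

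\subsection{Tail of the limit distribution}

Let $\bar D_k$ be the mean distance between two faces chosen independently and uniformly from those active at time $k$, with $D(A,A)=0$. Since $D-F_{00}$ is bounded and $\bar D_k\le k$,
\begin{equation}\label{split}
\Lambda=\bar D_k+(M_\infty-M_k)+O(\ln k),
\end{equation}
with a deterministic error bound. Fix a small $\delta>0$.

We begin with the upper bound. Take $k=\lceil x^2\rceil$ and $y_n=3qx\ln x+7\ln n$. By Eq.~(\ref{height}), the probability that $\Delta_n\ge y_n$ for some $n\ge k$ is at most $Ce^{-3qx\ln x}$. Stop the martingale at the first such $n$. By Eq.~(\ref{incr}), the squared bounds on its increments after time $k$ sum to at most $C\sum_{n\ge k}y_n^2/n^2=O(\ln^2x)$. Azuma's inequality gives
\begin{equation}\label{azuma}
\Pb(M_\infty-M_k>\delta x)\le Ce^{-3qx\ln x}+e^{-\varepsilon\delta^2x^2/\ln^2x}.
\end{equation}
So it suffices to bound the probability that $\bar D_k\ge(1-2\delta)x$.

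By Eq.~(\ref{rule}), $D(A,B)$ is at most $1/q$ times the number of cells between $A$ and $B$. For a used face $E$, let $p_E$ be the fraction of the active faces which descend from it. Then
\[
q\bar D_k\le1+2\sum_Ep_E(1-p_E).
\]
Choose an integer $\nu$ with $(3/4)^\nu\le\delta$. Then $1-(1-p)^\nu\ge4(1-\delta)p(1-p)$ on $[0,1]$, by concavity for $p\le\frac14$ and by monotonicity for $p\ge\frac14$. The expected number of used ancestors of $\nu$ independent uniform active faces is $\sum_E[1-(1-p_E)^\nu]$, and hence at least $2(1-\delta)(q\bar D_k-1)$. If $\bar D_k\ge(1-2\delta)x$ and $x$ is large, there is therefore a set of exactly $\ell=\lfloor2q(1-3\delta)x\rfloor$ used faces which is a union of at most $\nu$ ancestral lines.

There are at most $C^\ell$ ancestor-closed sets of $\ell$ faces. Split a candidate set into disjoint chains of lengths $\ell_1,\dots,\ell_\nu\ge0$. The faces of a chain must be used in order, and a given face is chosen at step $j+1$ with conditional probability at most $1/m_j$. So the whole set is used by time $k$ with probability at most
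\[
\prod_{i=1}^\nu\frac1{\ell_i!}\Big(\sum_{j<k}\frac1{m_j}\Big)^{\ell_i}\le\frac{(C\nu\ln x)^\ell}{\ell!}.
\]
With Eq.~(\ref{azuma}) we get $\ln\Pb(\Lambda>x)\le-(2q(1-3\delta)+o(1))\,x\ln x$.

For the lower bound we force an atypical start, as is done for trees in Ref.~\citen{AlNe07}. Let $a$ be a large integer and $k_0=qa+1$. Prescribe the first $k_0$ steps so that the faces $B=A_01$ and $A=A_02(12\cdots q)^a$ are active. This has probability at least $m_{k_0}^{-k_0}=e^{-qa\ln a-O(a)}$. Each block $12\cdots q$ raises the distance by at least one, so all descendants of $A$ are at distance at least $a$ from all descendants of $B$.

Fix an integer $b$ and put $k=(2b+1)k_0$. Require the next $bk_0$ steps to choose descendants of $A$, and the following $bk_0$ steps to choose descendants of $B$. The conditional probability is at least $((bk_0)!)^2m_k^{-2bk_0}=e^{-O(a)}$. On this event $\bar D_k\ge2a(rbk_0/m_k)^2$, which exceeds $(1-\delta)a/2$ for large $a$ if $b$ was chosen large enough.

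Since $\Delta_k\le k+1$, the argument leading to Eq.~(\ref{height}) gives $\Ex[\Delta_n^2|\Fi_k]\le C(k+\ln n)^2$ for $n\ge k$. So $M_\infty-M_k$ has conditional variance $O(k)$. By Chebyshev's inequality it exceeds $-\delta a/2$ with conditional probability at least $\frac12$ when $a$ is large. Equation~(\ref{split}) then gives
\[
\Pb\big(\Lambda\ge(1-3\delta)a/2\big)\ge e^{-qa\ln a-O(a)}.
\]
Taking $a=\lfloor2x/(1-3\delta)\rfloor+1$, and then letting $\delta\to0$ in both bounds, we obtain
\begin{equation}\label{tail}
\lim_{x\to\infty}\frac{\ln\Pb(\Lambda>x)}{x\ln x}=-2q .
\end{equation}

So $\Lambda$ is neither constant nor Gaussian. By Eq.~(\ref{expansion}), $(\sigma(N)-\Ex\sigma(N))/N^2\to(\Lambda-\lambda)/2$ almost surely and in every $L^p$. Hence the variance of $\sigma(N)$ is asymptotic to $\frac14N^4\,{\rm Var}\,\Lambda$, and the standardized Wiener index has a non-Gaussian limit law. This proves (iv).

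\section{Conclusion and Discussion}

We have expressed the total distance of networks grown by attaching to edges or cliques through finitely many sums over pairs of faces, each obeying a linear recursion. This gives the exact mean for the edge model, and for every clique size an expansion of the APL of a single network down to its Gaussian term. Two independently grown networks have the same logarithmic slope, but their APLs differ in the limit by a random amount of order one. From clique size six on, each network also carries its own log-periodic correction, whose leading part is lost on averaging. We have not determined the variance of $\Lambda$ in closed form, nor its left tail. The decomposition in Eq.~(\ref{identity}) does not depend on how the faces are chosen, so it may also be useful for other growth rules.

\end{document}
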